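\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{On equivariant compactifications of complex Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Wang \cite{W} identified the compact complex manifolds with trivial tangent bundle as the compact quotients of complex Lie groups by discrete subgroups. Winkelmann \cite{Wi1} found the logarithmic counterpart. Among manifolds bimeromorphic to K\"ahler ones, a trivial logarithmic tangent bundle characterizes the equivariant compactifications of semi-tori whose isotropy groups are semi-tori. His examples show that there are other compactifications. Hopf surfaces violate the K\"ahler condition, and Serre's compactification of $(\C^*)^2$ violates the condition on the isotropy groups.

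Here we classify the equivariant compactifications of all connected complex Lie groups up to bimeromorphic equivalence. We assume nothing about metrics, isotropy groups or meromorphic functions. It turns out that, up to a modification and a finite covering, each of them is the quotient of an algebraic variety by a vector group.

An {\em equivariant compactification} of a connected complex Lie group $G$ is an irreducible reduced compact complex space $X$, containing $G$ as an open subset, to which the action of $G\times G$ by left and right multiplication extends holomorphically. Two compactifications are {\em equivalent} if the identity of $G$ extends to a bimeromorphic map.

In the K\"ahler case the structure of such spaces follows from \cite{BO}, \cite{Fj}, \cite{Li}. Without that assumption, Potters \cite{Po} classified almost homogeneous surfaces and Gellhaus \cite{Ge} treated compactifications of $\C^n$. For commutative $G$, Lescure \cite{Le} proved that a smooth $X$ has a K\"ahler modification if and only if $h^{1,0}=h^{0,1}$. Non-K\"ahler manifolds with trivial logarithmic tangent bundle are studied in \cite{Wi2}. Many non-K\"ahler examples have been constructed by dividing toric varieties by vector groups (\cite{Me}, \cite{Bs}, \cite{LM}, \cite{PU}; see \cite{PT} for other linear groups). The closest predecessor of our result is the theorem of Ishida \cite{Is}, that every compact complex manifold with a maximal torus action is such a quotient. His hypothesis allows one to linearize the action around the minimal orbits. This is not possible for unipotent isotropy groups, which moreover may vary from point to point.

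We say that $G$ is {\em in standard form} if it is given as $G=\hat G/\Gamma$, where $\hat G$ is a connected linear algebraic group whose connected centre is a vector group $V$, and $\Gamma\subset V$ is a discrete subgroup. Every commutative $G$ has this form, with $\hat G=V$. In \S5 we show that every $G$ which admits an equivariant compactification has a finite covering in standard form, and that a finite covering does not change the set of equivalence classes.

Let $\kk\subset V$ be the real span of $\Gamma$. An {\em admissible triple} $(N,Y,\Sigma)$ consists of the following objects.
\begin{itemize}
\item[(a)] A connected algebraic subgroup $N\subset\hat G$ with $NV=\hat G$, such that the vector space $U=N\cap V$ satisfies $U\cap\kk=0$. We put $E=V/(\kk+U)$ and define $p:\kk\to E$ by $p(\tau)=[i\tau]$.
\item[(b)] A smooth projective equivariant compactification $Y$ of $N$, with algebraic action and s.n.c.\ boundary $B=B_1+\dots+B_b$. We put
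\[
\Delta_Y=\Big\{y\in\R_{\ge0}^b:\bigcap_{y_j>0}B_j\ne\emptyset\Big\}.
\]
\item[(c)] A finite fan $\Sigma$ in $\kk\times\R^b$, regular for the lattice $\Gamma\times\Z^b$, whose support is mapped bijectively onto $E\times\Delta_Y$ by $p\times\id$.
\end{itemize}
Consider the algebraic torus $T=(\Gamma\otimes\C)/\Gamma$ and the linear algebraic group $A=N\times T$. The natural map $\theta:\Gamma\otimes\C\to V$ gives a central extension
\[
0\to\Lambda\to A\stackrel{q}{\longrightarrow}G\to1,\qquad q(\nu,t)=\nu\,\theta(t),
\]
where $\Lambda$ is isomorphic to a complex vector space. In \S2 we attach to the triple a smooth algebraic variety $Z_\Sigma\supset A$ and a {\em slope function} $E\times N\to\kk$.

\begin{MainTheorem}
Let $G$ be a connected complex Lie group in standard form.
\begin{enumerate}
\item For every admissible triple, $\Lambda$ acts properly and freely on $Z_\Sigma$, and $X(N,Y,\Sigma)=Z_\Sigma/\Lambda$ is a smooth equivariant compactification of $G$.
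\item For every equivariant compactification $X$ of $G$ there is an admissible triple such that the identity of $G$ extends to a holomorphic map $X(N,Y,\Sigma)\to X$.
\item Two triples give equivalent compactifications if and only if they have the same group $N$ and the difference of their slope functions is bounded.
\end{enumerate}

Moreover, $X(N,Y,\Sigma)$ is deformation equivalent to a manifold $X_0$ with an s.n.c.\ divisor $D$ and a holomorphic map $\pi:X_0\to Y$ such that $\Omega^1_{X_0}(\log D)$ is the direct sum of $\pi^*\Omega^1_Y(\log B)$ and a trivial bundle.
\end{MainTheorem}

Thus the problem is reduced to the algebraic compactifications of linear groups, which have moduli already for vector groups \cite{HT}, and to the combinatorics of fans.

\begin{corollary}
Let $X$ be a connected compact complex manifold of dimension $n$, with $n$ commuting holomorphic vector fields which are linearly independent at some point. Then there is a modification $Z/\Lambda\to X$, where $Z$ is a smooth algebraic variety containing $A=\C^a\times(\C^*)^k$ as an open orbit, and $\Lambda\simeq\C^m$ is a closed subgroup of $A$ acting properly and freely on $Z$.
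\end{corollary}

For an arbitrary connected complex Lie group $G$ with Lie algebra $\g$, let $K$ be the maximal compact subgroup of the connected centre and $\kk$ its Lie algebra.

\begin{corollary}
The group $G$ admits an equivariant compactification if and only if $\Ad(G)$ is an algebraic subgroup of $GL(\g)$, the centre of $G$ has finitely many components, and $[\g,\g]\cap\kk=0$.
\end{corollary}

\begin{corollary}
For a smooth equivariant compactification $X$ of $G$, these three properties are equivalent:
\begin{enumerate}
\item $X$ is bimeromorphic to a projective space.
\item Some Chern number of $X$ is not zero.
\item $K$ has a fixed point in $X$.
\end{enumerate}
\end{corollary}

For $G=(\C^*)^n$, Ishida and Karshon \cite{IK} proved that a fixed point even forces $X$ to be toric.

The main task is to find the subspace $U$. We integrate the invariant forms of the centre near the boundary and record their polar parts and their logarithmic parts. After rescaling, these fill out a finite union of products of an algebraic cone with a polyhedron. The group action shows that this union is homeomorphic to a Euclidean space. For topological reasons it is then a single product, and an argument of Prill \cite{Pr} shows that the cone is linear. This cone is $U$.

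\section{Terminology}

We write $O(1)$ for bounded terms and $\kappa$ for positive constants. Resolutions of singularities and principalizations are always the functorial ones (\cite{BM}, \cite{Wl}). Hence group actions lift to them, and so do vector fields whose local flows preserve the data. The boundary of an equivariant compactification is a nowhere dense analytic set, namely the set where the orbit maps fail to have maximal rank.

An {\em s.n.c.} divisor $D=\sum D_j$ on a manifold $M$ has smooth components which meet transversally. Let $s_j$ be the canonical section of $\O(D_j)$. We choose hermitian metrics and put
\[
\ell_j=-\frac1{2\pi}\log\|s_j\|.
\]
If $M$ is compact, we define $\Delta_M$ as in (b). We take $\ell_j\ge0$ with support close to $D_j$, so that $\ell=(\ell_j)$ maps $M\setminus D$ into $\Delta_M$. All points of $\Delta_M$ are within a bounded distance of the image. A {\em logarithmic metric} on $M\setminus D$ is one induced by a hermitian metric on the logarithmic tangent bundle. The $\ell_j$ are Lipschitz for such a metric. For $M=Y$ we write $\beta$ instead of $\ell$.

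\subsection{The variety $Z_\Sigma$}
Let $(N,Y,\Sigma)$ be admissible and let $W_\Sigma\supset T\times(\C^*)^b$ be the toric variety of $\Sigma$. It has a toric morphism to $\C^b$. Let $\hat Y\to Y$ be the principal $(\C^*)^b$-bundle of frames of the line bundles $\O(B_j)$. The canonical sections define a submersion $\hat Y\to\C^b$. Put
\[
Z_\Sigma=(W_\Sigma\times_{\C^b}\hat Y)/(\C^*)^b .
\]
Over an open set $Y_1\subset Y$ on which the $B_j$ have equations $y_j$, this is $W_\Sigma\times_{\C^b}Y_1$. It is a smooth algebraic variety with an $A\times A$-action, open orbit $A$, s.n.c.\ boundary and a projection $\pi$ to $Y$. Locally it is the product of a toric variety and a polydisc. Its logarithmic cotangent bundle is therefore
\begin{equation}\label{cot}
(\O\otimes\Gamma^*)\oplus\pi^*\Omega^1_Y(\log B),
\end{equation}
where a character $\chi\in\Gamma^*$ of $T$ stands for $d\chi/\chi$.

The imaginary part on $\Gamma\otimes\C=\kk\otimes_\R\C$ gives a homomorphism $\Im:T\to\kk$. We define
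\[
\Log:A\to\kk\times\Delta_Y,\qquad\Log(\nu,t)=(\Im t,\beta(\nu)).
\]
Using frames of norm one and the affine charts of $W_\Sigma$, one obtains the following criterion.

\smallskip
$(*)$ {\em A subset of $A$ is relatively compact in $Z_\Sigma$ if and only if its image under $\Log$ is within a bounded distance of $|\Sigma|$.}
\smallskip

By (c) we have $|\Sigma|=\{(\Phi(e,y),y)\}$ for a continuous piecewise linear map $\Phi:E\times\Delta_Y\to\kk$ with $p\,\Phi(e,y)=e$. This map is Lipschitz, since two points of $\Delta_Y$ can be joined inside $\Delta_Y$ through their coordinatewise minimum. The {\em slope function} is $(e,\nu)\mapsto\Phi(e,\beta(\nu))$.

Put $\Lambda_0=\theta^{-1}(U)$. Since $U\cap\kk=0$,
\begin{equation}\label{im}
\Im:\Lambda_0\to\ker p\quad\text{is an isomorphism of real vector spaces.}
\end{equation}
In particular $\Lambda_0$ is a closed subgroup of $T$. For $\varepsilon\in\C$ let
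\[
\Lambda_\varepsilon=\{(-\varepsilon\theta(\xi),\xi):\xi\in\Lambda_0\}\subset U\times T\subset A.
\]
Then $\Lambda=\Lambda_1$. Surjectivity of $p$ means that $V=U+\kk+i\kk$, which is why $q$ is surjective.

\subsection{Tame maps}
Let $C=V/\Gamma$, written additively. We denote by $h$ the projection of $V$, or of $C$, onto $V/\kk$. The fibres of $h:C\to V/\kk$ are compact and connected.

Let $D$ be an s.n.c.\ divisor on a manifold $M$. A holomorphic map $\varphi:M\setminus D\to C$ is {\em tame} if the $V$-valued form $d\varphi$ is meromorphic on $M$. Let $\lambda_j\in\Gamma$ be its period around $D_j$. On a polydisc where $D_j=\{z_j=0\}$ we have
\begin{equation}\label{loc}
\varphi=f_{\rm loc}+\frac1{2\pi i}\sum_j\lambda_j\log z_j\mod\Gamma .
\end{equation}
Here $f_{\rm loc}$ is single-valued with meromorphic differential, hence meromorphic. It is well defined up to a holomorphic function. We patch the $f_{\rm loc}$ by a partition of unity to a smooth map $f:M\setminus D\to V$ and put
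\[
\tau=\sum_j\ell_j\lambda_j,\qquad\sigma=(f,\tau):M\setminus D\to V\times\kk .
\]
Up to terms which are locally bounded on $M$, the map $\sigma$ is independent of all choices and additive in $\varphi$. In the same sense it commutes with pull-back by holomorphic maps $M'\to M$ sending $M'\setminus D'$ into $M\setminus D$, because $z_j$ pulls back to a unit times a monomial. Again up to such terms,
\begin{equation}\label{hbar}
h\circ\varphi=\bar h\circ\sigma,\qquad\text{where }\bar h(v,\tau)=h(v+i\tau).
\end{equation}

Let $m_j\ge0$ be the pole order of $f_{\rm loc}$ along $D_j$, and $P$ the union of the $D_j$ with $m_j>0$. We call $\varphi$ {\em prepared} if the fractional ideal generated by $1$ and the components of $f_{\rm loc}$ is invertible. Near any compact set this can be achieved by blowing up. For prepared $\varphi$ we have, near each $a\in P$,
\[
f_{\rm loc}=g\prod z_j^{-m_j},\qquad g\text{ holomorphic},\quad g(a)\ne0 .
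\]
The line $L_a=\C g(a)$ is well defined, and $a\mapsto L_a$ is a holomorphic map $P\to\P(V)$. For $a\notin P$ put $L_a=0$. Finally let
\[
I(a)=\{j:a\in D_j,\ m_j=0\}.
\]
Near $a$ we then have
\begin{equation}\label{nonpolar}
\ell_j=O(\log(2+|f|))\qquad\text{for }j\notin I(a).
\end{equation}

\section{The Proof of the Main Theorem}

\subsection{The quotients}\label{quot}
We prove (1) and the last assertion. Suppose that $(\nu,t)\in A$ and its translate by $(-\varepsilon\theta(\xi),\xi)\in\Lambda_\varepsilon$ stay in a compact subset of $Z_\Sigma$, with $\varepsilon$ bounded. The vector group $U$ acts algebraically on the line bundles $\O(B_j)$, so the norm of $v\in U$ as a bundle map grows at most polynomially. Thus $\beta(v\nu)-\beta(\nu)=O(\log(2+|v|))$, uniformly in $\nu$. Since $p(\Im\xi)=0$ and $\Phi$ is Lipschitz, $(*)$ gives
\[
|\Im\xi|\le\kappa\log(2+|\xi|).
\]
By \eqref{im}, $\xi$ is bounded. As $A$ is dense in $Z_\Sigma$, the groups $\Lambda_\varepsilon$ together define a proper action of the vector group $\Lambda_0$ on $Z_\Sigma\times\C$. It is free, because its isotropy groups are compact. We obtain a holomorphic submersion onto $\C$ with connected fibres $X_\varepsilon=Z_\Sigma/\Lambda_\varepsilon$.

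By \eqref{im} and (c), every $\Lambda_0$-orbit in $A$ meets the relatively compact set $\Log^{-1}|\Sigma|$. Hence $X_0$ is compact. The maps $Z_\Sigma\to X_\varepsilon$ are bundles with contractible fibres. So for $n=\dim G$ we get $H_{2n}(X_\varepsilon)\simeq H_{2n}(X_0)\ne0$, and every $X_\varepsilon$ is compact. A submersion with compact connected fibres is proper. Therefore $X_1=X(N,Y,\Sigma)$ is an equivariant compactification of $A/\Lambda=G$, and it is deformation equivalent to $X_0$. The claim about $\Omega^1_{X_0}(\log D)$ follows by taking the annihilator of $\Lambda_0$ in \eqref{cot}.

\subsection{Limit sets}
The proof of (2) takes up \S\S3.2--3.6. We may assume that $X$ is smooth with s.n.c.\ boundary. Left and right invariant vector fields of $G$ are holomorphic on $X$ and tangent to the boundary. By Cramer's rule, the invariant forms and the matrix coefficients of $\Ad$ are meromorphic on $X$. The algebraic group $H=\hat G/V=G/C$ is finite over $\Ad(G)$, so its regular functions are meromorphic on $X$ too. After a further modification, $G\to H$ extends to a holomorphic map $\pi_H$ from $X$ to a projective equivariant compactification of $H$.

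Since $H$ is affine, there is an algebraic section $\iota:H\to\hat G$ with $\iota(1)=1$. Define $\varphi:G\to C$ by
\[
x=\iota(\pi_H(x))\,\varphi(x).
\]
The form $d\varphi$ is a combination of invariant forms with coefficients in $\C[H]$. Hence $\varphi$ is tame on $X$. Let $\sigma=(f,\tau)$ be the associated map.

We have $\varphi(cx)=c+\varphi(x)$ for $c\in C$. Pulling back by the action $C\times X\to X$, we see that $\sigma(cx)-\sigma(x)$ is bounded when $x\in G$ and $c$ lies in the compact set $\{|h|\le1\}$. Iteration gives
\begin{equation}\label{lip}
|\sigma(cx)-\sigma(x)|\le\kappa_0(1+|h(c)|)\qquad(c\in C,\ x\in G).
\end{equation}

An {\em arc} is a holomorphic map $\gamma$ from a small disc ${\mathbb D}$ to $X$ with $\gamma({\mathbb D}^*)\subset G$. Put $x_R=\gamma(e^{-2\pi R})$. Let $S_\gamma\subset V\times\kk$ be the set of all limits
\[
\lim_{k\to\infty}\frac{\sigma(c_kx_{R_k})-\sigma(x_{R_k})}{R_k},\qquad c_k\in C,\quad R_k\to\infty .
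\]

\begin{lemma}\label{limit}
The map $\bar h:S_\gamma\to V/\kk$ is bijective, and its inverse is $\kappa_0$-Lipschitz. Furthermore $S_\gamma=U_\gamma\times\Pi_\gamma$, where $U_\gamma$ is a complex vector subspace of $V$ and $\Pi_\gamma$ is a finite union of polyhedra in $\kk$.
\end{lemma}

\begin{proof}
{\em Step 1: computation of $S_\gamma$.} The closure of $\{(c\gamma(s),s):c\in C,\ s\ne0\}$ in $X\times{\mathbb D}$ is a component of the analytic set $\{\pi_H(x)=\pi_H(\gamma(s))\}$. We shrink ${\mathbb D}$ and resolve. This gives a manifold $M_\gamma$, proper over ${\mathbb D}$, in which $C\times{\mathbb D}^*$ is the complement of an s.n.c.\ divisor $\sum D_j$, and on which the tame map $c=\varphi(x)-\varphi(\gamma(s))$ is prepared. Its associated map is $\sigma(c\gamma(s))-\sigma(\gamma(s))+O(1)$. In this step $f,\tau,\lambda_j,m_j$ refer to that tame map. Let $n_j$ be the order of $s$ along $D_j$. We may assume that the components with $n_j=0$ dominate ${\mathbb D}$. For a set $I$ of indices put
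\[
\Pi_I=\Big\{\sum_{j\in I}t_j\lambda_j:t_j\ge0,\ \sum_{j\in I}n_jt_j=1\Big\}.
\]
We claim that
\begin{equation}\label{union}
S_\gamma=\bigcup_{s(a)=0}L_a\times\Pi_{I(a)},
\end{equation}
and that each point of $S_\gamma$ is a limit along every sequence $R\to\infty$.

Given a point of $S_\gamma$, we may assume that the points $(c_k,e^{-2\pi R_k})$ converge to some $a\in M_\gamma$. Along this sequence $f=O(R_k)$ and $\sum n_j\ell_j=R_k+O(1)$. The limit of $f/R_k$ lies in $L_a$. By \eqref{nonpolar}, the limit of $(\tau/R_k,1)$ lies in the closed cone generated by the $(\lambda_j,n_j)$ with $j\in I(a)$. This proves one inclusion.

Conversely, let $v\in L_a$ and $\sum t_j\lambda_j\in\Pi_{I(a)}$. Choose coordinates at $a$ with $s=\prod z_j^{n_j}$, and an index $j_0\in I(a)$ with $n_{j_0}t_{j_0}>0$. If $a\in P$, write $v=\alpha g(a)$. Give all $z_j$ with $m_j>0$ a common value such that $\prod z_j^{-m_j}$ equals $\alpha R$, or $\sqrt R$ if $\alpha=0$. For $j\in I(a)\setminus\{j_0\}$ put $z_j=e^{-2\pi Rt_j}/R$. Determine $z_{j_0}$ from $s=e^{-2\pi R}$, so that $\log|z_{j_0}|=-2\pi Rt_{j_0}+O(\log R)$, and set the remaining coordinates equal to zero. As $R\to\infty$ this point tends to $a$, and $(f,\tau)/R$ tends to $(v,\sum t_j\lambda_j)$. This proves the claim.

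If $\Pi_I\ne\emptyset$, then $\bigcap_{j\in I}D_j$ is compact. By the theorems of Remmert and Chow, the union $F_I$ of the $L_a$ over this intersection is an algebraic cone in $V$. So $S_\gamma$ is a finite union of non-empty products $F_I\times\Pi_I$, where $I$ contains only indices with $m_j=0$.

{\em Step 2: the map $\bar h$.} Any two points $w,w'\in S_\gamma$ are limits along the same sequence $R$. Hence \eqref{hbar} and \eqref{lip} give $|w-w'|\le\kappa_0|\bar h(w-w')|$. Given $e\in V/\kk$, choose $c_R$ with $h(c_R)=Re$. By \eqref{lip} a subsequence defines a point of $S_\gamma$, and its image is $e$. Thus $S_\gamma$ is homeomorphic to $\R^r$, where $r=\dim_\R V/\kk$.

{\em Step 3: $S_\gamma$ is a product.} Let $F$ be an irreducible component of $\bigcup F_I$, of dimension $d$. Let $\Pi$ be the union of the $\Pi_I$ with $F\subset F_I$. Over a small neighbourhood of a general point of $F$, the set $S_\gamma$ coincides with $F\times\Pi$. Hence $\R^{2d}\times\Pi$ is a topological manifold of dimension $r$, and so is $F_{\rm reg}\times\Pi$. By invariance of domain, $F_{\rm reg}\times\Pi$ is open in $S_\gamma$. It is closed in the complement of $F_{\rm sing}\times\Pi$. The latter is a closed semialgebraic set of dimension at most $r-2$, so its complement in $S_\gamma\simeq\R^r$ is connected and dense. Therefore $S_\gamma=F\times\Pi$.

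{\em Step 4: $F$ is linear.} We follow \cite{Pr}, and may assume $d\ge1$. Take cohomology with coefficients in a finite prime field ${\mathbb F}$. By the K\"unneth formula, $H_c^*(F)$ is one-dimensional, and so it is concentrated in degree $2d$. Hence the link of $F$ at the origin has no cohomology in degrees $1,\dots,2d-2$. This link is a circle bundle over $\P(F)$, whose Euler class is the hyperplane class $\eta$ up to sign. The Gysin sequence shows that $\eta^{d-1}\ne0$ in $H^{2d-2}(\P(F))={\mathbb F}$. So no prime divides the degree of $\P(F)$, and $F$ is linear.
\end{proof}

\subsection{Polar parts}
For fixed $x\in G$, right translation by $x$ is an automorphism of $X$, and $\varphi(cx)-\varphi(c)$ does not depend on $c\in C$. Pulling back to a resolution $\bar C$ of the closure of $C$ in $X$, we see that
\begin{equation}\label{transl}
c\mapsto\sigma(cx)-\sigma(c)\quad\text{is bounded on $C$.}
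\end{equation}
So all constant arcs have the same limit set, which we call $U\times\Pi_0$. It contains the origin. Since $\bar h$ is bijective on it,
\begin{equation}\label{U}
U\cap\kk=0,\qquad V=U+\kk+i\kk .
\end{equation}
We define $E$ and $p$ from $U$ as in (a), and give $E$ the quotient norm.

Let $M'$ be a resolution of the closure of $\{(cx,x):c\in C,\ x\in G\}$ in $X\times X$, on which the tame map $c$ is prepared. Its associated map is $\sigma(cx)-\sigma(x)+O(1)$.

\begin{lemma}\label{polar}
If $\mu\in V^*$ vanishes on $U$, then $\mu(f(cx)-f(x))$ is bounded on $C\times G$.
\end{lemma}

\begin{proof}
{\em Step 1: $\mu(f)$ is bounded on $C$.} We may assume that $\varphi$ is prepared on $\bar C$. By \eqref{union}, applied to $\bar C\times{\mathbb D}$, all the lines $L_a$ lie in $U$. Hence the pole order $k_j$ of $\mu(f_{\rm loc})$ along $D_j$ is less than $m_j$ whenever $m_j>0$. Suppose that some $k_j$ is positive. Choose a component for which $k_j/m_j$ is maximal, and write $k,m$ for its two orders. Thus $0<k<m$. On a disc $y(s)$ transversal to this component at a general point,
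\[
f=us^{-m}+O(|s|^{1-m}),\qquad\mu(f)=\alpha s^{-k}+O(|s|^{1-k}),
\]
with $u\ne0$ and $\alpha\ne0$.

Choose $\mu'\in V^*$ with $\mu'(u)=1$, and let $P_u=\{a\in P:L_a=\C u\}$. By the maximality of $k/m$, the functions $\mu(f_{\rm loc})^m/\mu'(f_{\rm loc})^k$ are holomorphic near $P_u$. Adding a bounded term to $f_{\rm loc}$ does not change their limits at points of $P_u$. So the limits of
\[
\psi=\mu(f)^m/\mu'(f)^k
\]
form a holomorphic function on the compact analytic set $P_u$. It takes only finitely many values.

Let $\zeta=e^{2\pi i/m}$. By \eqref{hbar}, the values of $h$ at $y(s)$ and $y(\zeta s)$ differ by $O(|s|^{1-m})$. Join these two points by a path in $C$ which $h$ maps into the segment between those values. By \eqref{lip}, $s^mf\to u$ uniformly on these paths as $s\to0$. Hence the paths accumulate only on $P_u$. From
\[
(s^k\mu(f))^m=\psi\cdot(s^m\mu'(f))^k
\]
we see that on the paths $s^k\mu(f)$ stays within $o(1)$ of a fixed finite set. By continuity, its values at the two end points differ by $o(1)$. But they tend to $\alpha$ and $\zeta^{-k}\alpha$, a contradiction.

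{\em Step 2: arcs.} Let $\delta=\mu(f_{\rm loc})$, formed for the tame map $c$ on $M_\gamma$. By Step 1 and \eqref{transl}, $\delta$ has no pole along a component with $n_j=0$. Suppose that it has a pole, and let $k/m>0$ be the largest ratio of its pole order along a $D_j$ to $n_j$. The functions $s^k\delta^m$ are holomorphic. On the fibre $\{s=0\}$ they agree with one another and do not vanish identically. This fibre is compact, and it is connected because the general fibre is. So they restrict to a non-zero constant. But $\delta$ is bounded along the section $c=0$, a contradiction.

{\em Step 3.} A pole of $\mu(f_{\rm loc})$ on $M'$ would be visible on a disc transversal to the boundary. Such a disc has the form $(c(s)\gamma(s),\gamma(s))$ for an arc $\gamma$. So Step 2 excludes poles on the compact manifold $M'$.
\end{proof}

\begin{lemma}\label{estimate}
For $x\in G$ and $x'\in Cx$,
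\[
|\tau(x')-\tau(x)|\le\kappa\,|p(\tau(x')-\tau(x))|+\kappa\log(2+|f(x')-f(x)|).
\]
\end{lemma}

\begin{proof}
If $U_\gamma=U$, then Lemma \ref{limit} gives $|w|\le\kappa_0|h(v+iw)|$ for all $v\in U$ and $w\in\Pi_\gamma$. Minimizing over $v$ yields
\begin{equation}\label{pbound}
|w|\le\kappa_0|p(w)|\qquad(w\in\Pi_\gamma).
\end{equation}
In particular this holds on $\Pi_0$.

We show that $U_\gamma=U$ for every arc. By Lemma \ref{polar}, $U_\gamma\subset U$. Consider a point $\sum t_j\lambda_j$ of a polyhedron $\Pi_{I(a)}$ in \eqref{union}. The terms with $n_j>0$ are bounded. Let $w$ be the sum of the other terms. Put $z_j=e^{-2\pi Rt_j}/R$ for the indices occurring in $w$, and give the remaining coordinates at $a$ fixed small non-zero values. Then $s$ is a non-zero constant, and letting $R\to\infty$ shows that $(0,w)$ is in the limit set of a constant arc. Thus $\Pi_\gamma$ is within a bounded distance of $\Pi_0$.

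Now let $u\in U$. For $t>0$ write $h(tu)=\bar h(v_t,w_t)$ with $(v_t,w_t)\in S_\gamma$. Then $p(w_t)=0$. By \eqref{pbound} for $\Pi_0$, the $w_t$ are bounded. Hence $tu-v_t\in U$ is bounded, and $u\in U_\gamma$.

So \eqref{pbound} holds for all arcs, with the same constant. We turn to $M'$, and let $\lambda_j$ now denote the periods there. Fix $a\in M'$ and positive integers $t_j$ for $j\in I(a)$. Consider the disc on which $z_j=s^{t_j}$ for these $j$, while the other coordinates are small non-zero constants. It shows that $\sum t_j\lambda_j\in\Pi_\gamma$, where $\gamma$ is its second projection to $X$. By homogeneity and density, the inequality \eqref{pbound} holds on the whole cone generated by the $\lambda_j$ with $j\in I(a)$. Together with \eqref{nonpolar} this proves the lemma near $a$, and $M'$ is compact.
\end{proof}

\subsection{The subgroup $N$}
We use Hironaka's flattening theorem \cite{Hi}: a proper holomorphic map to a reduced compact space has a flat strict transform after finitely many blow-ups of the base in nowhere dense centres. We need an equivariant version.

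\begin{lemma}\label{flat}
Let $N$ be a connected linear algebraic group and $M$ a connected compact complex manifold with an $N\times N$-action. Let $\pi$ be an equivariant holomorphic map from an invariant dense Zariski open subset of $M$ onto $N$, under which regular functions pull back to meromorphic functions on $M$. Then there is $Y$ as in {\rm(b)} such that the closure of the graph of $\pi$ in $M\times Y$ is equidimensional over $Y$. One can arrange that all non-empty intersections of components of $B$ are connected.
\end{lemma}

\begin{proof}
Take a projective equivariant compactification $\bar N$. There is a non-zero ideal sheaf ${\mathcal I}$ on $\bar N$ over whose blow-up the graph becomes flat. The same holds for each translate of ${\mathcal I}$. The sum ${\mathcal J}$ of all translates is invariant, hence trivial on $N$. Let $Y\to\bar N$ be an equivariant resolution which principalizes ${\mathcal J}$ and has s.n.c.\ boundary. Blowing up all boundary strata in order of increasing dimension makes the intersections connected. At each point of $Y$, the principal ideal ${\mathcal J}\O_Y$ is generated by a single translate of ${\mathcal I}$. So locally $Y$ maps to the blow-up of that translate, and the closure of the graph lies in the pull-back of a flat family.
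\end{proof}

\begin{lemma}\label{N}
The section $\iota$ can be chosen so that $f$ is bounded modulo $U$. Then $N=\iota(H)U$ is a subgroup of $\hat G$ as in {\rm(a)}.
\end{lemma}

\begin{proof}
Let $\mu\in V^*$ vanish on $U$. By Lemma \ref{polar}, $\mu(f)-\mu(f\circ\iota\circ\pi_H)$ is bounded on $G$. In particular $\mu(f_{\rm loc})$ is holomorphic over $H$. Apply Lemma \ref{flat} to $\pi_H$, and let $X'\to Y'\supset H$ be the resulting equidimensional map. For $y\in Y'$, choose a point of $X'$ above $y$ and an irreducible analytic germ through it which is finite and surjective over $(Y',y)$. Averaging $\mu(f_{\rm loc})$ over the sheets of this germ gives a meromorphic function $g_y$ near $y$. It is holomorphic on $H$, and $g_y-\mu(f\circ\iota)$ is bounded. Hence the differences of the $g_y$ are holomorphic.

Since $Y'$ is rational, $H^1(Y',\O)=0$. So there is a regular function on $H$ which differs from $\mu(f\circ\iota)$ by a bounded function. Letting $\mu$ run through a basis, we find a regular map $g:H\to V$ with $g(1)=0$ such that $f-g\circ\pi_H$ is bounded modulo $U$. We replace $\iota$ by $\iota g$. This replaces $f$ by $f-g\circ\pi_H$, and it affects neither $\tau$ nor differences along $C$-orbits.

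Now $d\varphi$ modulo $U$ is a logarithmic form on $X$. Its values on left invariant vector fields are holomorphic functions on $X$, hence constants. Therefore the regular map $\hat G\to V/U$ given by $\iota(y)v\mapsto[v]$ is a homomorphism. Its kernel is $\iota(H)U$, and \eqref{U} gives $U\cap\kk=0$.
\end{proof}

\subsection{A principal bundle over $X$}\label{bundle}
Form $A$, $q$, $\Lambda$ and $\Lambda_0$ from $N$ as before. By Lemma \ref{N} and \eqref{U}, we can write $f_{\rm loc}=f_U+\theta(f_0)$ in \eqref{loc}, where $f_U$ is meromorphic with values in $U$ and $f_0$ is holomorphic with values in $\Gamma\otimes\C$. Then
\[
x\mapsto\Big(\iota(\pi_H(x))\,f_U(x),\ f_0(x)+\frac1{2\pi i}\sum\lambda_j\otimes\log z_j\Big)\in N\times T
\]
is a section of $q$ over the part of the polydisc lying in $G$.

Two such sections differ by a map into $\Lambda$ whose $T$-component extends holomorphically across the boundary. Since $\Lambda\to T$ is a closed embedding, the map itself extends. These transition functions define a principal $\Lambda$-bundle $Z\to X$ which extends $q:A\to G$. The same argument, applied to translates of the sections, shows that the $A\times A$-action extends holomorphically to $Z$. The boundary $Z\setminus A$ is an s.n.c.\ divisor, and regular functions on $A$ are meromorphic on $Z$. If $(\nu,t)\in A$ stays in a compact subset of $Z$ and $x=q(\nu,t)$, then
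\begin{equation}\label{compare}
\iota(\pi_H(x))^{-1}\nu=f(x)+O(1),\qquad\Im t=\tau(x)+O(1).
\end{equation}

The subgroup $\Lambda_0\subset T$ also acts properly on $Z$. Indeed, suppose that $(\nu,t)$ and $(\nu,t+\xi)$ stay in a compact set, where $\xi\in\Lambda_0$. Their images $x,x'$ lie in one $C$-orbit. By \eqref{compare} we have $f(x')-f(x)=O(1)$ and $\tau(x')-\tau(x)=\Im\xi+O(1)$. So Lemma \ref{estimate} and \eqref{im} show that $\xi$ is bounded.

As in \S\ref{quot}, $H_{2n}(Z/\Lambda_0)\simeq H_{2n}(Z)\simeq H_{2n}(X)\ne0$. Hence $M=Z/\Lambda_0$ is a compact manifold. It is an equivariant compactification, with s.n.c.\ boundary, of
\[
A/\Lambda_0=N\times C',\qquad C'=T/\Lambda_0=V/(U+\Gamma).
\]
The invariant forms of $C'$ are logarithmic on $M$, because on $Z$ they are linear combinations of the $d\chi/\chi$. What we have gained is that the regular functions on $N$ are meromorphic on $M$.

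\subsection{The fan}
Apply Lemma \ref{flat} to the projection $N\times C'\to N$. Let $M_1$ be the normalization of the graph, and $\pi:M_1\to Y$ the resulting equidimensional map. Let $M_2\to M_1$ be the resolution of $M_1$ and its boundary, and let $D=\sum D_l$ be the boundary of $M_2$.

{\em Step 1: the logarithmic cotangent bundle.} We claim that
\begin{equation}\label{cot2}
\Omega^1_{M_2}(\log D)=(\O\otimes(V/U)^*)\oplus\pi^*\Omega^1_Y(\log B).
\end{equation}
The image in $Y$ of a boundary divisor of $M_1$ is invariant and has codimension at most one. So it is $Y$ or some $B_j$. In both cases $\pi^*\Omega^1_Y(\log B)$ is a subbundle of the logarithmic cotangent bundle at a general point of the divisor. The vector fields of $C'$ are logarithmic, annihilate this subbundle, and are dual to the invariant forms of $C'$. Hence the analogue of \eqref{cot2} holds on $M_1$ outside a set of codimension two.

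Take a frame of the right hand side over an open subset of $Y$. Since $M_1$ is normal, the dual vector fields extend to all points of $M_1$ above this subset, and their flows preserve the boundary. So they lift to logarithmic vector fields on $M_2$. This proves \eqref{cot2}.

Put $Z_2=Z\times_MM_2$. This is a principal $\Lambda_0$-bundle over $M_2$ and a proper equivariant modification of $Z$. By \eqref{cot2}, its logarithmic cotangent bundle is given by \eqref{cot}. Define $\rho_l\in\Gamma\times\Z^b$ by the orders of the characters of $T$ and of the $\pi^*B_j$ along the preimage of $D_l$. Let $\rho$ be the linear map $(w_l)\mapsto\sum w_l\rho_l$. On compact subsets of $Z_2$ we have $\Log=\rho\circ\ell+O(1)$. With $h':C'\to E$ the projection, it follows that
\begin{equation}\label{trop}
(h',\beta)=(p\times\id)\circ\rho\circ\ell+O(1)\qquad\text{on }N\times C'.
\end{equation}

{\em Step 2: $(p\times\id)\circ\rho$ maps $\Delta_{M_2}$ bijectively onto $E\times\Delta_Y$.} By \eqref{trop}, the image is a closed cone at finite Hausdorff distance from the closed cone $E\times\Delta_Y$. So the two are equal.

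Let $w,w'\in\Delta_{M_2}$ have the same image. Choose $x_k=(\nu_k,c_k)$ and $x'_k=(\nu_k',c_k')$ in $N\times C'$ with $\ell(x_k)=kw+O(1)$ and $\ell(x_k')=kw'+O(1)$. By \eqref{trop}, the differences $c_k-c_k'$ and $\beta(\nu_k)-\beta(\nu_k')$ are bounded. After passing to a subsequence, $\nu_k$ and $\nu_k'$ converge to points $y,y'\in Y$, and these lie on exactly the same components of $B$. The corresponding open stratum is connected. So a finite composition of local flows of logarithmic vector fields takes $y$ to $y'$. It moves $\nu_k$ by a bounded distance in a logarithmic metric. In a chart at $y'$, the boundary coordinates of the moved point and of $\nu_k'$ have ratios bounded away from $0$ and $\infty$. Hence $\nu_k$ and $\nu_k'$ are at bounded logarithmic distance.

By \eqref{cot2}, the product of a logarithmic metric on $N$ and an invariant metric on $C'$ is a logarithmic metric for $M_2$. As $\ell$ is Lipschitz, $k(w-w')$ is bounded. Thus $w=w'$.

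It follows that the images under $\rho$ of the orthants of $\Delta_{M_2}$ form a simplicial fan $\Sigma$ with the bijectivity property in (c).

{\em Step 3: $\Sigma$ is regular.} Let $z\in Z_2$ lie on the boundary components $\{z_l=0\}$, $l\in I$. Suppose that $\sum_{l\in I}\alpha_l\rho_l$ is a lattice vector, with $\alpha_l\in\R$. Choose a polydisc around $\pi(z)$ in which the $B_j$ through $\pi(z)$ are coordinate hyperplanes. The lattice vector defines a circle action which translates $T$ and rotates these coordinates. By \eqref{cot}, its generator extends to a logarithmic vector field near $z$. Comparing residues of the forms in \eqref{cot}, we see that its value in the logarithmic tangent space at $z$ is
\[
2\pi i\sum_{l\in I}\alpha_lz_l\frac{\partial}{\partial z_l}.
\]
So the flow fixes $z$, and at time one it multiplies $dz_l$ at $z$ by $e^{2\pi i\alpha_l}$. At time one it is the identity. Hence all $\alpha_l$ are integers, and $(N,Y,\Sigma)$ is admissible.

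{\em Step 4: $Z_2=Z_\Sigma$.} Let $z$ and $I$ be as in Step 3. Consider the affine chart of $W_\Sigma$ belonging to the cone generated by the $\rho_l$, $l\in I$. Its coordinates are monomials in the characters of $T$ and the equations of the $B_j$. By the definition of $\rho_l$ and by regularity, they pull back near $z$ to units or to the $z_l$ times units. So the identity of $A$ extends to a holomorphic map $Z_2\to Z_\Sigma$ under which the local equations of the boundary components correspond. Both logarithmic cotangent bundles are given by \eqref{cot}. Hence the map is locally biholomorphic. It is injective on the dense set $A$, so it is an open embedding. The image of the compact space $M_2$ in the connected manifold $Z_\Sigma/\Lambda_0$ is open and closed. Therefore $Z_2=Z_\Sigma$.

Dividing the equivariant map $Z_\Sigma=Z_2\to Z$ by $\Lambda$, we obtain the holomorphic map $X(N,Y,\Sigma)\to X$. This proves (2).

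\subsection{Equivalence}
It remains to prove (3). By the properties listed in \S2.2, the map
\[
G\to\hat G\times\kk,\qquad x\mapsto\big(\iota(\pi_H(x))f(x),\ \tau(x)\big)
\]
is independent of $\iota$ and depends only on the equivalence class of $X$, up to translation by bounded functions with values in $V\times\kk$. For $X=Z_\Sigma/\Lambda$ we can compute it from local holomorphic sections of $Z_\Sigma\to X$, and this gives \eqref{compare} again. By $(*)$, the image of the map therefore agrees, up to bounded translations by $V\times\kk$, with
\[
\{(\nu,\Phi(e,\beta(\nu))):\nu\in N,\ e\in E\}.
\]

Suppose that $(N',Y',\Sigma')$ gives an equivalent compactification. Then the homomorphism $N\to\hat G/N'=V/U'$ is bounded, hence trivial. By symmetry $N=N'$. For each $(e,\nu)$ there is $(e',\nu')$ with $\nu^{-1}\nu'\in U$ bounded and $\Phi(e,\beta(\nu))=\Phi'(e',\beta'(\nu'))+O(1)$. Applying $p$ gives $e'=e+O(1)$. Since $\Phi'$ is Lipschitz, the slope functions have bounded difference.

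Conversely, suppose that $N=N'$ and that this difference is bounded. By $(*)$, the same subsets of $A$ are relatively compact in $Z_\Sigma$ and in $Z_{\Sigma'}$. So the closure of the diagonal of $A$ in $Z_\Sigma\times Z_{\Sigma'}$ is a subvariety which is proper over both factors. Its quotient by $\Lambda$ is a common modification of the two compactifications. \qed

\section{Examples}

\subsection{Trivial logarithmic tangent bundle}
If $N=\{1\}$, then $G$ is a semi-torus, $Y$ is a point and $Z_\Sigma$ is a toric variety. The manifold $X(N,Y,\Sigma)=X_0$ has trivial logarithmic tangent bundle. These are the manifolds of \cite{Is}. When $|\Sigma|$ is a vector subspace of $\kk$, we get the toric bundles over compact tori which occur in \cite{Wi1}.

\subsection{The group $(\C^*)^2$}
Here $V=\C^2$ and $\Gamma=\Z^2$. If $U=0$ we obtain the toric surfaces. Otherwise $U$ is a complex line with $U\cap\R^2=0$. Then $E=0$, $Y=\P_1$, and $\Sigma$ is a ray with a primitive generator $(\lambda,m)$, where $m>0$. The slope function is $\frac{\lambda}{2\pi m}\log^+|u|+O(1)$. So the non-toric equivalence classes correspond bijectively to the pairs
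\[
(U,\lambda/m)\in(\P_1(\C)\setminus\P_1(\R))\times\Q^2 .
\]
The fundamental group of the surface is $\Gamma/\Z\lambda$. For $\lambda=0$ we find Serre's ruled surfaces. For $\lambda\ne0$ we have $b_1=1$, so by \cite{Po} we find Hopf surfaces. These violate both restrictions of \cite{Wi1} at once.

\subsection{The role of $Y$}
Take the product of two of these Hopf surfaces. Then $U=\C^2$, and up to a bounded term the slope function is $w_1\log^+|u_1|+w_2\log^+|u_2|$, with $w_1,w_2$ linearly independent. This is not a bounded perturbation of a function of $|u|$. So even in the commutative case one cannot always take for $Y$ the projective space $\P(\C\oplus U)$.

\subsection{Groups without compactification}
By Corollary 2, the quotient of the complex Heisenberg group by an infinite cyclic central subgroup has no equivariant compactification. Neither has $\C\ltimes\C^2$, where $\C$ acts with the weights $1$ and $\sqrt2$. The second group does act on $\P_1\times\P_2$ with a free open orbit. So it matters that both multiplications are required to extend.

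\section{Applications}

We first justify the restriction to groups in standard form.

\begin{proposition}
Let $G$ be a connected complex Lie group.
\begin{enumerate}
\item If $G$ has an equivariant compactification, then $\Ad(G)$ is algebraic and the centre of $G$ has finitely many components.
\item If $G$ has these two properties, it has a finite covering in standard form with the same connected centre.
\item A finite covering $G'\to G$ induces a bijection between the equivalence classes of equivariant compactifications of $G'$ and of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) As noted in \S3.2, $\Ad$ is meromorphic on a smooth compactification. Hence $\Ad(G)$ lies in a projective variety of the same dimension, and so it equals its Zariski closure in $GL(\g)$. The centre is Zariski open in a compact fibre of the resolved map. So it has finitely many components.

(2) Let $C=V/\Gamma$ be the connected centre. The group $H=G/C$ is finite over $\Ad(G)$, hence linear algebraic. After pulling back $G$ to a finite covering of $H$, we may assume that $H=R\ltimes H_u$, where $H_u$ is unipotent and $R$ is the product of a torus and a simply connected semisimple group. Choose an $R$-stable complement of $V$ in $\g$. The lift of ${\rm Lie}(R)$ to this complement is a subalgebra. It integrates to a homomorphism $\tilde R\to G$ of the universal covering, which maps $\pi_1(R)$ into $C$. The restriction to $\pi_1(R)$ extends to a holomorphic homomorphism $\tilde R\to C$, and dividing by the latter gives a splitting $R\to G$. The preimage of $H_u$ in $G$ is $N_1/\Gamma$, where $N_1$ is a unipotent group on which $R$ acts algebraically. Take $\hat G=R\ltimes N_1$.

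(3) A compactification of $G'$ can be divided by the finite central kernel. Conversely, by the theorem of Grauert and Remmert, $G'\to G$ extends uniquely to a finite normal covering of a given compactification of $G$, and the action lifts to it. These operations are inverse to each other on equivalence classes.
\end{proof}

\begin{proof}[Proof of Corollary 1]
The vector fields generate an action of $V=\C^n$ with a dense open orbit $V/\Gamma$. By density, $\Gamma$ acts trivially on $X$. Apply the Main Theorem with $\hat G=V$, so that $N=U$.
\end{proof}

\begin{proof}[Proof of Corollary 2]
By the Proposition we may assume that $G$ is in standard form. If there is an admissible triple, then $[\g,\g]\subset{\rm Lie}(N)$, and so $[\g,\g]\cap\kk\subset U\cap\kk=0$.

Conversely, assume that $U_0=V\cap[\g,\g]$ meets $\kk$ trivially. Let $U$ be the sum of $U_0$ and a complex complement of $U_0+\kk+i\kk$ in $V$. Then \eqref{U} holds. The abelianization of $\hat G$ is the product of a torus and a vector group containing $V/U_0$. Hence $V\to V/U$ extends to an algebraic homomorphism on $\hat G$. Its kernel $N$ satisfies (a). Take any $Y$ as in (b).

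If $E\ne0$, the density of $p(\Gamma\otimes\Q)$ gives $\dim E+1$ rational vectors in $\kk$ whose images are the vertices of a simplex with $0$ in its interior. Their proper subsets generate a fan. Let $\Sigma_0$ be a regular subdivision of it, and put $\Sigma_0=\{0\}$ if $E=0$. The product of $\Sigma_0$ with the fan of orthants of $\Delta_Y$ satisfies (c).
\end{proof}

\begin{proof}[Proof of Corollary 3]
If (1) holds, the Todd genus of $X$ is one. If (2) holds, every holomorphic vector field on $X$ has a zero \cite{Bo}. Applied to a generator of a dense one-parameter subgroup of $K$, this gives (3).

Assume (3). By the Proposition and the Main Theorem, $X$ is equivalent to $X'/F$, where $X'=Z_\Sigma/\Lambda$ compactifies a finite covering $G'$ of $G$ with kernel $F$. A $K$-fixed point on a manifold is inherited by every compact space to which the manifold maps meromorphically and equivariantly. This is the argument of Koll\'ar and Szab\'o \cite{KS}: blow up the point, restrict the map to the exceptional projective space, which again has a fixed point, and use induction on the dimension. So $K$ fixes a point of $X'/F$. Being connected, it fixes a point of $X'$.

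Let $z\in Z_\Sigma$ lie above this point. The compact torus $\kk/\Gamma\subset T$ acts on $\Lambda z$ through a homomorphism to the vector group $\Lambda$, hence trivially. Therefore $T$ fixes $z$. But $\Lambda_0\subset T$ acts freely, so $\Lambda_0=0$ and $\Lambda=0$. Thus $X'=Z_\Sigma$ is a complete algebraic variety, and $X$ is bimeromorphic to a completion of the linear algebraic group $A/F$. Such a group is a rational variety.
\end{proof}

\end{document}
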